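\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent\textit{\textbf{#1}}\ }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Refined Sobolev inequalities in Besov--Lorentz and Triebel--Lizorkin--Lorentz spaces: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the inequalities $\|f\|_X\le C\|f\|_{X_0}^{1-\theta}\|f\|_{X_1}^{\theta}$ in which each of the three spaces is a Besov or a Triebel--Lizorkin space built on a Lorentz space. The two types may be mixed freely, all exponents range over $(0,\infty]$, and both the homogeneous and the inhomogeneous scales are treated. The classification contains the refined Sobolev inequalities of Chamorro and Lemari\'e-Rieusset and the embedding theorems of Seeger and Trebels, and it answers a question of Byeon, Kim and Oh.
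\end{abstract}

\section{Introduction}

The refined Sobolev inequality of P.~G\'erard, Y.~Meyer and F.~Oru \cite{GMO} bounds a Lebesgue norm by a geometric mean of a Sobolev norm and of a Besov norm of negative order. H.~Bahouri and A.~Cohen \cite{BC} found a version for Lorentz norms, and D.~Chamorro and P.-G.~Lemari\'e-Rieusset \cite{CL} placed it in the family
\begin{equation}\label{CLR}
\|f\|_{L^{p,r}}\le C\|f\|_{\dot B^{\alpha,p_0}_{q_0}}^{1-\theta}\|f\|_{\dot B^{-\beta,p_1}_{q_1}}^{\theta},\qquad \alpha,\beta>0,\quad \theta=\frac{\alpha}{\alpha+\beta},\quad \frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1}.
\end{equation}
Let $1/q_\theta=(1-\theta)/q_0+\theta/q_1$ and $p_0\ne p_1$. It is shown in \cite{CL} that (\ref{CLR}) holds for $r>q_\theta$, fails for $r<q_\theta$, and holds for $r=q_\theta$ for certain positions of $(q_0,q_1)$. V.~Kolyada and F.~J.~P\'erez L\'azaro \cite{KP} reached the endpoint $r=q_\theta$ by rearrangement estimates, and they also allowed Triebel--Lizorkin--Lorentz norms in the right-hand side.

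All these estimates are instances of one problem. Let $\dot B^{s,(p,r)}_q$ and $\dot F^{s,(p,r)}_q$ be the Besov and Triebel--Lizorkin spaces on $\R^n$ in which $L^p$ is replaced by $L^{p,r}$. Here $s\in\R$ and $0<p,q,r\le\infty$, with $r=\infty$ if $p=\infty$. We write $p$ for $(p,p)$, and we drop the dot for the inhomogeneous spaces. For $1<p<\infty$ we have $L^{p,r}=\dot F^{0,(p,r)}_2$, and $BMO=\dot F^{0,\infty}_2$. Let $X,X_0,X_1$ be three such spaces, all homogeneous or all inhomogeneous, each of type $B$ or $F$, with parameters $(s,p,r,q)$ and $(s_i,p_i,r_i,q_i)$. Given $0<\theta<1$, when do we have
\begin{equation}\label{GN}
\|f\|_X\le C\|f\|_{X_0}^{1-\theta}\|f\|_{X_1}^{\theta}\qquad\text{for all } f\in X_0\cap X_1\,?
\end{equation}

Several parts of the answer are known. H.~Hajaiej, L.~Molinet, T.~Ozawa and B.~Wang \cite{HMOW} settled the case of three ordinary Besov spaces, and that of three ordinary Triebel--Lizorkin spaces with $q_0=q_1=\infty$. When $X_0=X_1$, (\ref{GN}) is an embedding, and the embeddings with $p<\infty$ were classified by A.~Seeger and W.~Trebels \cite{ST}. For three spaces of the same type over Lorentz spaces, with exponents at least $1$, sufficient conditions and some necessary ones were given by Y.~Wang, W.~Wei and Y.~Ye \cite{WWY} and by J.~Byeon, H.~Kim and J.~Oh \cite{BKO}.

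In this article we answer the question for every choice of types and parameters. A norm of type $B$ takes an $\ell^q$ norm outside and an $L^{p,r}$ norm inside, and a norm of type $F$ does the opposite. We call $(\kappa,\omega)$ the Lorentz exponents of the outer norm and $(\lambda,\iota)$ those of the inner norm:
$$
(\kappa,\omega;\lambda,\iota)=(q,q;p,r)\ \text{ for type } B,\qquad (\kappa,\omega;\lambda,\iota)=(p,r;q,q)\ \text{ for type } F.
$$
We also put $d=s-n/p$. The same letters with a subscript $i$ refer to $X_i$. For $0<t<1$ we set $s_t=(1-t)s_0+ts_1$ and $d_t=(1-t)d_0+td_1$, and for each of the exponents $e=p,q,r,\kappa,\omega,\iota$ we set $1/e_t=(1-t)/e_0+t/e_1$.

The first three theorems cover the critical case $(s,p)=(s_\theta,p_\theta)$. They hold in the homogeneous and in the inhomogeneous scale alike. In the generic situation only the index $\omega$ matters.

\begin{Theorem}\label{T1}
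Let $s=s_\theta$, $p=p_\theta$, $s_0\ne s_1$ and $p_0\ne p_1$. Then (\ref{GN}) holds if and only if $\omega\ge\omega_\theta$.
\end{Theorem}

When $X$ is a Lorentz space, inequalities of this kind are those of \cite{KP}. The theorem also allows a Besov space on the left. For instance, for every $r>0$,
$$\|f\|_{\dot B^{s,(p,r)}_p}\le C\|f\|_{\dot F^{s_0,p_0}_\infty}^{1-\theta}\|f\|_{\dot F^{s_1,p_1}_\infty}^{\theta}.$$
The introduction of \cite{BKO} leaves open whether (\ref{GN}) holds with $X=F^{s,(p,1)}_1$ and $X_i=F^{s_i,(p_i,\infty)}_\infty$, under the hypotheses of theorem \ref{T1} and $d_0\neq d_1$. It never does, since $\omega=1$ and $\omega_\theta=\infty$.

The next result concerns equal integrability exponents.

\begin{Theorem}\label{T2}
Let $s=s_\theta$, $s_0\ne s_1$ and $p=p_0=p_1$. Then (\ref{GN}) holds if and only if one of the following is true:
\begin{itemize}
\item[a)] $r>r_\theta$,
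\item[b)] $r=r_0=r_1$,
\item[c)] $r=r_\theta$ and $\omega\ge\omega_\theta$.
\end{itemize}
\end{Theorem}

In particular, when $1<p_0=p_1<\infty$ the exact range of (\ref{CLR}) is $r\ge p$, whatever $q_0$ and $q_1$ are.

The hardest case is that of equal regularities, where no geometric weight separates the dyadic blocks.

\begin{Theorem}\label{T3}
Let $s=s_0=s_1$ and $p=p_\theta$. Then (\ref{GN}) holds if and only if the four following conditions are satisfied.
\begin{itemize}
\item[(C1)] $q\ge q_\theta$ and $\kappa\ge\kappa_\theta$.
\item[(C2)] $\omega\ge\omega_\theta$ in each of these cases:
\begin{itemize}
\item[a)] $p_0=p_1$,
\item[b)] $q=q_\theta$ and $q_0\ne q_1$,
\item[c)] $\kappa=\kappa_\theta$ and $\frac1{\kappa_0}-\frac1{p_0}\ne\frac1{\kappa_1}-\frac1{p_1}$.
\end{itemize}
\item[(C3)] $\iota\ge\iota_\theta$ in case $\kappa=\kappa_\theta$ and $\lambda=\lambda_0=\lambda_1$.
\item[(C4)] $r\ge r_\theta$ in each of these cases:
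\begin{itemize}
\item[a)] $p_0=p_1$,
\item[b)] $(*)$ holds and $(q_0,q_1)\ne(p_0,p_1)$,
\item[c)] $(*)$ holds, $\omega=\omega_\theta$ and $(\omega_0,\omega_1)\ne(p_0,p_1)$.
\end{itemize}
\end{itemize}
Here $(*)$ means that exactly one of $X,X_0,X_1$ is of type $B$, and that $q=q_\theta$, $\kappa=\kappa_\theta$, $q_0\ne q_1$.
\end{Theorem}

If $p_0\ne p_1$ and both inequalities in (C1) are strict, the other conditions are void. On the boundary the answer is less predictable. For $p_0\neq p_1$, consider
$$\|f\|_{\dot B^{s,(p,r)}_p}\le C\|f\|_{\dot F^{s,(p_0,r_0)}_{p_0}}^{1-\theta}\|f\|_{\dot F^{s,(p_1,r_1)}_{p_1}}^{\theta}.$$
This holds for every $r$ if $r_\theta<p$, and for no $r$ if $r_\theta>p$. If $r_\theta=p$ it holds exactly for $r\ge p$, except when $(r_0,r_1)=(p_0,p_1)$, in which case it holds for every $r$ again.

The last theorem collects the remaining values of $(s,p)$. For three spaces of the same type much of it is in \cite{HMOW,WWY,BKO}.

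\begin{Theorem}\label{T4}
Let $(s,p)\ne(s_\theta,p_\theta)$, and consider the conditions
\begin{itemize}
\item[a)] $p>p_\theta$, $d=d_\theta$, and moreover $\omega\ge\omega_\theta$ if $d_0=d_1$,
\item[b)] $p\ge p_\theta$, $d<d_\theta$, and moreover $r\ge r_\theta$ if $p=p_0=p_1$.
\end{itemize}
For homogeneous spaces, (\ref{GN}) holds if and only if a) holds. For inhomogeneous spaces, it holds if and only if a) or b) holds.
\end{Theorem}

The spaces $L^1$, $L^\infty$ and $W^{k,1}$ do not belong to these scales and are not considered here; for them see \cite{BM,Ch}.

The article is organized as follows. Section \ref{S2} defines the spaces and reduces theorems \ref{T1}--\ref{T3} to inequalities for sequences of functions on a measure space. Section \ref{S3} proves that the conditions are sufficient. The endpoint cases of theorems \ref{T2} and \ref{T3} are obtained there from the argument for theorem \ref{T1}, applied on another measure space or with another index in the role of the frequency. Section \ref{S4} contains the counterexamples.

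\section{Functional spaces and their sequence models}\label{S2}

We write $\lesssim$ and $\approx$ for estimates whose constants depend only on the parameters, and $\subset$ for continuous embeddings. Let $(Y,\mu)$ be a $\sigma$-finite measure space and let $u^*(t)=\inf\{y\geq 0:\mu(|u|>y)\le t\}$. We have
\begin{equation}\label{disc}
\|u\|_{L^{p,r}}\approx\big\|(2^{k/p}u^*(2^k))_{k\in\Z}\big\|_{\ell^r}\approx\big\|(2^{h}\mu(|u|>2^h)^{1/p})_{h\in\Z}\big\|_{\ell^r},
\end{equation}
the last expression being used for $p<\infty$ only. We use freely the embedding $L^{p,r}\subset L^{p,r'}$ for $r\le r'$, H\"older's inequality in Lorentz spaces, and the boundedness on every $\ell^v$, $v>0$, of convolution with an exponentially decreasing sequence. If finitely many disjoint sets satisfy $\mu(\Omega_l)\approx2^{\gamma l}$ with $\gamma\ne0$, then
\begin{equation}\label{lac}
\Big\|\sum_l a_l\one_{\Omega_l}\Big\|_{L^{p,r}}\approx\big\|(a_l2^{\gamma l/p})_l\big\|_{\ell^r}.
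\end{equation}
Indeed, for $\gamma>0$ the function $u$ on the left satisfies $u^*(c2^{\gamma l})\ge|a_l|$ and $u^*(C2^{\gamma l})\le\sup_{m>l}|a_m|$, and the case $\gamma<0$ is symmetric.

Given $N_0,N_1>0$, put $N_t=N_0^{1-t}N_1^t$. Throughout, $\eps>0$ is small and fixed. If $\sigma\ne0$, then
\begin{equation}\label{geo}
0\le c_k\lesssim2^{(t-\theta)\sigma k}N_t\ \text{ for } t=\theta\pm\eps\quad\Longrightarrow\quad\|c\|_{\ell^v}\lesssim N_\theta\ \text{ for all } v>0,
\end{equation}
because $c_k\lesssim2^{-\eps|\sigma k+\log_2(N_1/N_0)|}N_\theta$. With (\ref{disc}) this gives, for $p_0\ne p_1$,
\begin{equation}\label{weak}
\|u\|_{L^{p_t,\infty}}\lesssim N_t\ \text{ for } t=\theta\pm\eps\quad\Longrightarrow\quad\|u\|_{L^{p_\theta,r}}\lesssim N_\theta\ \text{ for all } r>0.
\end{equation}
The hypothesis of (\ref{weak}) is satisfied in particular if $\|u\|_{L^{p_i,\infty}}\lesssim N_i$ for $i=0,1$.

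For a sequence $g=(g_j)_{j\in\Z}$ of measurable functions on $Y$ we set
$$
\|g\|_{\bb^{s,(p,r)}_q(Y)}=\big\|(2^{js}\|g_j\|_{L^{p,r}})_j\big\|_{\ell^q},\qquad
\|g\|_{\ff^{s,(p,r)}_q(Y)}=\big\|\,\|(2^{js}g_j)_j\|_{\ell^q}\big\|_{L^{p,r}}.
$$
For $s=0$ we also write $\ell^q(L^{p,r})$ and $L^{p,r}(\ell^q)$. The \emph{model} $\cX$ of a space $X$ of type $B$ (resp.\ $F$) is the space $\bb$ (resp.\ $\ff$) with the same parameters.

Fix $\varphi\in\mathcal D(\R^n)$ equal to $1$ for $|\xi|\le5/4$ and to $0$ for $|\xi|\ge3/2$. Let $\Delta_j$ be the Fourier multiplier with symbol $\varphi(2^{-j}\xi)-\varphi(2^{1-j}\xi)$. In the inhomogeneous case, $\Delta_0$ has symbol $\varphi$ and $\Delta_j=0$ for $j<0$. If $u$ has its spectrum in $\{3/4\le2^{-j}|\xi|\le5/4\}$, with $j\ge1$ in the inhomogeneous case, then $\Delta_ju=u$ and the other blocks of $u$ vanish.

\begin{Definition}
For $f\in\mathcal S'(\R^n)$ we put $\|f\|_X=\|(\Delta_jf)_j\|_{\cX}$, with one exception. If $X$ is of type $F$ with $p=\infty$ and $q<\infty$, we call $X$ a Carleson space and, following \cite{FJ}, we put
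$$\|f\|_X^q=\sup_P\frac1{|P|}\int_P\sum_{2^{-j}\le\ell(P)}|2^{js}\Delta_jf|^q\,dx,$$
where $P$ runs over the dyadic cubes and $\ell(P)$ is the side of $P$. Homogeneous spaces are taken modulo polynomials.
\end{Definition}

In all cases $\|f\|_X\le\|(\Delta_jf)_j\|_\cX$. We now compare the models with mixed norms of arrays. The symbol $\ell^q_j\ell^r_k$ means that the $\ell^r$ norm in $k$ is taken first.

\begin{Lemma}\label{LA}
Let $c_{j,k}=2^{js+k/p}g_j^*(2^k)$. Then
\begin{itemize}
\item[1)] $\|g\|_{\bb^{s,(p,r)}_q}\approx\|c\|_{\ell^q_j\ell^r_k}$,
\item[2)] $\|c\|_{\ell^r_k\ell^q_j}\lesssim\|g\|_{\ff^{s,(p,r)}_q}$ if $q>p$ or $q=\infty$,
\item[3)] $\|g\|_{\ff^{s,(p,r)}_q}\lesssim\|c\|_{\ell^r_k\ell^q_j}$ if $q<p$.
\end{itemize}
\end{Lemma}

\pf{Proof.} We may take $s=0$. Part 1) is (\ref{disc}). Let $G=\|(g_j)_j\|_{\ell^q}$. For $q=\infty$, part 2) follows from $g_j^*\le G^*$. For $p<q<\infty$, the set $\{G>G^*(t)\}$ has measure at most $t$, so
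$$t\sum_jg_j^*(2t)^q\le\int_{G\le G^*(t)}G^q\,d\mu\le tG^*(t)^q+\int_t^\infty (G^*)^q.$$
Hence $\sum_jc_{j,k+1}^q\lesssim\sum_{m\ge0}2^{-m(q/p-1)}\big(2^{(k+m)/p}G^*(2^{k+m})\big)^q$, and we take the $\ell^{r/q}$ norm in $k$. For $q<p$, the subadditivity of $u\mapsto\int_0^tu^*$ gives $tG^*(t)^q\le\sum_j\int_0^t(g_j^*)^q$. Hence $(2^{k/p}G^*(2^k))^q\lesssim\sum_{m\ge0}2^{-m(1-q/p)}\sum_jc_{j,k-m}^q$, and we conclude in the same way.\fin

A sequence $g$ is also a function on the product space $\Pi=\Z\times Y$. The following embeddings are known (see \cite{ST} for 3) and 4), and \cite{Ma} for 2)). We include the short proof.

\begin{Lemma}\label{LB}
\begin{itemize}
\item[]
\item[1)] For $p<\infty$, $L^{p,r}(\ell^q)\subset L^{p,r}(\Pi)$ if $q<p$, and the reverse embedding holds if $q>p$.
\item[2)] For $p<\infty$, $L^{p,r}(\Pi)\subset\ell^p(L^{p,r})$ if $r\le p$, and the reverse embedding holds if $r\ge p$.
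\item[3)] $\ell^v(L^{p,r})\subset L^{p,r}(\ell^q)$ if $v\le\min(p,q,r)$, unless $v=p=q<r$.
\item[4)] $L^{p,r}(\ell^q)\subset\ell^v(L^{p,r})$ if $v\ge\max(p,q,r)$, unless $v=p=q>r$.
\end{itemize}
\end{Lemma}

\pf{Proof.} Let $G$ be as above and $D_h=\sum_j\mu(|g_j|>2^h)$. For $q<\infty$, which suffices for 1), we have
\begin{align*}
D_h&\le2^{-hq}\int_{G>2^h}G^q\,d\mu\lesssim\sum_{m\ge0}2^{mq}\mu(G>2^{h+m}),\\
\mu(G>2^h)&\le D_h+2^{-hq}\sum_j\int_{|g_j|\le2^h}|g_j|^q\,d\mu\lesssim\sum_{m\ge0}2^{-mq}D_{h-m}.
\end{align*}
Multiplying by $2^{hp}$ and using (\ref{disc}), we get 1). Part 2) is the triangle inequality in $\ell^{r/p}$, or its reverse, for the sum defining $2^{hp}D_h$. Part 3) for $v<p$, and part 4) for $v>p$ or $v=\infty$, follow from lemma \ref{LA} with $v$ in place of $q$ and from Minkowski's inequality. If $v=p\neq q$ and $p<\infty$, combine 1) and 2). If $v=p=q=r$, the two spaces coincide.\fin

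In particular, for $v$ small enough,
\begin{equation}\label{sand}
\bb^{s,(p,r)}_v\subset\cX\subset\bb^{s,(p,r)}_\infty .
\end{equation}

Band limitation enters only through the next lemma. Put $\Phi_j(x)=2^{jn}(1+2^j|x|)^{-n-1}$.

\begin{Lemma}\label{LC}
There is $c=c(n)>0$ such that, if $u\in\mathcal S'$ has its spectrum in $\{|\xi|\le2^{j+1}\}$, then
\begin{itemize}
\item[1)] $\|u\|_\infty\le2u^*(c2^{-jn})$,
\item[2)] for each $v>0$, $|u|^v\lesssim(\one_E|u|^v)*\Phi_j$ whenever $|Q\setminus E|\le2^{-n}c|Q|$ for all dyadic cubes $Q$ of side $2^{-j}$.
\end{itemize}
\end{Lemma}

\pf{Proof.} By scaling, let $j=0$. Take $\phi\in\mathcal S$ with spectrum in the unit ball and $|\phi|\le1=\phi(0)$. For fixed $x$, the function $U=u\,\phi(\cdot-x)$ belongs to $\mathcal S$, and $\|\nabla U\|_\infty\le C_n\|U\|_\infty$ by Bernstein's inequality. So $|U|\ge\|U\|_\infty/2\ge|u(x)|/2$ on a ball $B$ of measure $2c$ and of diameter less than $1$. This gives 1). As $B$ meets at most $2^n$ unit dyadic cubes, $|B\cap E|\ge c$. Thus $|u(x)|^v\lesssim\int_E|U|^v$, which gives 2).\fin

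A first consequence, valid also without dots, is
\begin{equation}\label{Sob}
X\subset\dot B^{d,\infty}_\omega .
\end{equation}
For type $B$ this follows from 1). For type $F$, 1) gives $2^{jd}\|\Delta_jf\|_\infty\le2^{1-jn/p}G^*(c2^{-jn})$ with $G=\sup_j2^{js}|\Delta_jf|$, and we take the $\ell^r$ norm. For a Carleson space we use 2) with $E=\R^n$ and $v=q$. It follows that (\ref{sand}) holds for the function spaces as well.

We call $g$ a \emph{step sequence} if only finitely many $g_j$ are nonzero, and all of them are linear combinations of the indicators of a finite family of disjoint cubes.

\begin{Proposition}\label{PT}
Consider, for $Y=\R^n$, the inequality
\begin{equation}\label{model}
\|g\|_\cX\lesssim\|g\|_{\cX_0}^{1-\theta}\|g\|_{\cX_1}^\theta .
\end{equation}
\begin{itemize}
\item[1)] If (\ref{model}) holds for all $g\in\cX_0\cap\cX_1$, then (\ref{GN}) holds.
\item[2)] If $(s,p)=(s_\theta,p_\theta)$ and (\ref{GN}) holds, then (\ref{model}) holds for all step sequences.
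\end{itemize}
\end{Proposition}

\pf{Proof.} 1) If neither $X_0$ nor $X_1$ is a Carleson space, take $g_j=\Delta_jf$. Otherwise we remove small exceptional sets, as in \cite[Section 5]{FJ}. Let $E_j$ be the set where
$$\sum_{m\ge j}|2^{ms_i}\Delta_mf|^{q_i}\le\Lambda\|f\|_{X_i}^{q_i}$$
for each $i$ such that $X_i$ is a Carleson space, and let $g_j=\one_{E_j}\Delta_jf$. Then $\|g\|_{\cX_i}\lesssim\|f\|_{X_i}$ for $i=0,1$, so it remains to show that $\|f\|_X\lesssim\|g\|_\cX$.

By Chebyshev's inequality, $|Q\setminus E_j|\le2|Q|/\Lambda$ for the dyadic cubes of side $2^{-j}$. For $\Lambda=2^{n+1}/c$, lemma \ref{LC} gives $|\Delta_jf|^v\lesssim|g_j|^v*\Phi_j$. If $X$ is not a Carleson space, take $v<\min(p,q)$ and bound this convolution by the maximal function of $|g_j|^v$. We conclude by the Hardy--Littlewood and Fefferman--Stein \cite{FS} inequalities: the maximal operator is bounded on $L^a$ for $1<a\le\infty$ and on $L^a(\ell^b)$ for $1<a<\infty$, $1<b\le\infty$, hence on the corresponding Lorentz spaces by real interpolation. If $X$ is a Carleson space, take $v=q$. For $2^{-j}\le\ell(P)$ we have $\int_P\Phi_j(x-y)\,dx\lesssim(1+\mathrm{dist}(y,P)/\ell(P))^{-n-1}$, and the integral of the last function is $\lesssim|P|$. This gives $\|f\|_X\lesssim\|g\|_{\cX}$ again.

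2) A shift of the index $j$ multiplies both sides of (\ref{model}) by the same factor, so we may assume that $g_j=0$ for $j\le0$. Multiply $g$ by smooth cut-off functions increasing to $1$ inside the cubes. By monotone convergence it is enough to treat finite sequences in $\mathcal D$, and then, by density in $\mathcal S$, finite sequences with $\widehat{g_j}\in\mathcal D$. For such a sequence let
\begin{equation}\label{fR}
f_R(x)=\sum_je^{i2^jx_1}g_j(x/R).
\end{equation}
For large $R$ we have $|\Delta_jf_R(x)|=|g_j(x/R)|$, so $\|f_R\|_X=R^{n/p}\|g\|_\cX$ unless $X$ is a Carleson space. In that case $\|f_R\|_X\le\|g\|_\cX$, and testing with the unit cube containing $Rx_0$, for arbitrary $x_0$, shows that $\|f_R\|_X\to\|g\|_\cX$. The same holds for $X_0$ and $X_1$. As $p=p_\theta$, the powers of $R$ cancel in (\ref{GN}), and we let $R\to\infty$.\fin

\section{The inequalities: proofs of sufficiency}\label{S3}

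For theorems \ref{T1}--\ref{T3} we prove (\ref{model}) on an arbitrary $\sigma$-finite space $Y$; this generality will be needed. We write $N_i=\|g\|_{\cX_i}$ and $\delta=1/p_0-1/p_1$. We say that a space $Z$ is \emph{controlled at $t$} if $\|g\|_Z\lesssim N_t$, and \emph{controlled} if this holds for $t=\theta$. When $\cX_0$ and $\cX_1$ have the same type, H\"older's inequality shows that the space of that type with parameters $(s_t,p_t,r_t,q_t)$ is controlled at $t$.

The main tool is a two-dimensional form of (\ref{geo}). The use of slowly varying majorants in its proof is borrowed from \cite{KP}.

\begin{Lemma}\label{LX}
Let $\sigma_1,\sigma_2\ne0$, and let $a\in\ell^{\omega_0}(\Z)$ and $b\in\ell^{\omega_1}(\Z)$ be nonnegative. Let $a_{j,k}$ stand either for $a_j$ throughout or for $a_k$ throughout, and likewise for $b_{j,k}$. If
$$0\le c_{j,k}\le2^{(t-\theta)(\sigma_1j+\sigma_2k)}a_{j,k}^{1-t}\,b_{j,k}^{t}\qquad\text{for } t=\theta\pm\eps,$$
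then, for every $v>0$,
$$\|c\|_{\ell^{\omega_\theta}_j\ell^v_k}+\|c\|_{\ell^{\omega_\theta}_k\ell^v_j}\lesssim\|a\|_{\ell^{\omega_0}}^{1-\theta}\|b\|_{\ell^{\omega_1}}^\theta .$$
\end{Lemma}

\pf{Proof.} We may assume that $a,b\ne0$. Let $\eta=\frac14\min(|\sigma_1|,|\sigma_2|)$. Replace $a_m$ by $\sup_{m'}2^{-\eta|m-m'|}a_{m'}$, and do the same for $b$. The new sequences are larger, they have comparable norms, and their logarithms in base $2$ are $\eta$-Lipschitz. Put
$$D_{j,k}=\sigma_1j+\sigma_2k+\log_2(b_{j,k}/a_{j,k}),\qquad W_{j,k}=2^{-\eps|D_{j,k}|/2}.$$
Along each row and each column the values of $D$ are $2\eta$-separated. So all rows and columns of $W$ are uniformly bounded in $\ell^v$, for every $v>0$. The hypothesis gives $c\le We$, where $e=(Wa)^{1-\theta}(Wb)^\theta$. Summing first in the variable on which $a_{j,k}$ does not depend, we get $\|Wa\|_{\ell^{\omega_0}(\Z^2)}\lesssim\|a\|_{\ell^{\omega_0}}$, and similarly for $b$. By H\"older's inequality, $\|e\|_{\ell^{\omega_\theta}(\Z^2)}\lesssim\|a\|_{\ell^{\omega_0}}^{1-\theta}\|b\|_{\ell^{\omega_1}}^\theta$. Finally, the $\ell^v$ norm of a row or column of $c$ is at most a constant times the supremum of $e$ on it.\fin

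\pf{Proof of theorem \ref{T1}, sufficiency.} Let $c_{j,k}=2^{js+k/p}g_j^*(2^k)$, and let $c^{(i)}$ be the same array with $(s_i,p_i)$ in place of $(s,p)$. Then
$$c_{j,k}=2^{(t-\theta)((s_0-s_1)j+\delta k)}\big(c^{(0)}_{j,k}\big)^{1-t}\big(c^{(1)}_{j,k}\big)^t .$$
If $\cX_i$ is of type $B$, we bound $c^{(i)}_{j,k}$ by its supremum in $k$. If it is of type $F$, we bound it by its supremum in $j$. By lemma \ref{LA}, the resulting sequence has $\ell^{\omega_i}$ norm $\lesssim N_i$. So lemma \ref{LX} applies. We conclude by lemma \ref{LA}, with $v=r$ if $\cX$ is of type $B$ and with $v<\min(p,q)$ if it is of type $F$.\fin

\pf{Proof of theorem \ref{T2}, sufficiency.} In cases a) and b) we have $r\ge r_t$ for $t=\theta\pm\eps$. By H\"older's inequality and (\ref{sand}),
$$2^{js}\|g_j\|_{L^{p,r}}\lesssim2^{(t-\theta)(s_0-s_1)j}N_t .$$
By (\ref{geo}), $\bb^{s,(p,r)}_v$ is controlled for all $v>0$, and therefore so is $\cX$.

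In case c) we may assume that $r_0\ne r_1$. Consider the functions $h_j(k)=2^{k/p}g_j^*(2^k)$ on $\Z$. By lemma \ref{LA}, $N_i$ dominates the norm of $h$ in $\bb^{s_i,r_i}_{q_i}(\Z)$ or in $\ff^{s_i,r_i}_\infty(\Z)$, according to the type of $\cX_i$. Likewise $\|g\|_\cX$ is dominated by the norm of $h$ in $\bb^{s,r}_q(\Z)$ or in $\ff^{s,r}_v(\Z)$, with $v<\min(p,q)$. These three spaces have the same indices $\omega$ as the original ones, and their integrability exponents are $r_0\ne r_1$ and $r=r_\theta$. Theorem \ref{T1} on $Y=\Z$ gives the result.\fin

\pf{Proof of theorem \ref{T3}, sufficiency.} Replacing $g_j$ by $2^{js}g_j$, we take $s=0$. We write $G=\|(g_j)_j\|_{\ell^q}$ and $G_i=\|(g_j)_j\|_{\ell^{q_i}}$. The conditions are invariant under the exchange of $(X_0,1-\theta)$ and $(X_1,\theta)$, so there are six cases. Each is labelled by the types of $\cX_0,\cX_1$ and of $\cX$.

\paragraph{1) Case $BB\to B$.} We need only $q\ge q_\theta$ and either $p_0\ne p_1$ or $r\ge r_\theta$, which (C1) and (C4a) provide. Then $\|g_j\|_{L^{p,r}}\lesssim\|g_j\|_{L^{p_0,r_0}}^{1-\theta}\|g_j\|_{L^{p_1,r_1}}^\theta$, by (\ref{weak}) or by H\"older's inequality, and we apply H\"older's inequality in $j$.

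\paragraph{2) Case $FF\to F$.} If $r\ge r_\theta$, H\"older's inequality suffices. Otherwise (C2) gives $p_0\ne p_1$, and either $q>q_\theta$ or $q_0=q_1$. Then $q\ge q_t$ for $t=\theta\pm\eps$, so $\|G\|_{L^{p_t,\infty}}\lesssim N_t$, and (\ref{weak}) applies.

\paragraph{3) Case $BB\to F$.} Here (C1) reads $q_\theta\le\min(p,q)$.

Suppose first that $r\ge q_\theta$. If $p_0\ne p_1$, then $\ell^{q_\theta}(L^{p,q_\theta})$ is controlled by case 1, and it embeds in $\cX$ by lemma \ref{LB}. If $p_0=p_1$, then $r\ge r_\theta$ by (C4a), so $\ell^{q_\theta}(L^{p,r})$ is controlled. It embeds in $\cX$ unless $q_\theta=p=q<r$. In that event (C3) gives $r_\theta\le p$, so $\ell^p(L^p)\subset\cX$ is controlled.

Suppose now that $r<q_\theta$. By (C2) we have $p_0\ne p_1$; either $q>q_\theta$ or $q_0=q_1$; and either $p>q_\theta$ or $(q_0,q_1)=(p_0,p_1)$. Thus $q_t\le\min(p_t,q)$ for $t=\theta\pm\eps$. By case 1, $\ell^{q_t}(L^{p_t})\subset L^{p_t}(\ell^q)$ is controlled at $t$, and we apply (\ref{weak}) to $G$.

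\paragraph{4) Case $BF\to B$.} With $v=\max(p_1,q_1)$, (C1) reads $\frac1q\le\frac{1-\theta}{q_0}+\frac\theta v$.

Suppose first that $q\ge\omega_\theta$. Then $\frac1q\le\frac{1-\theta}{q_0}+\frac\theta w$ for $w=\max(v,r_1)$. By lemma \ref{LB}, $\cX_1\subset\ell^w(L^{p_1,r_1})$, and we are reduced to case 1, unless $p_1=q_1>r_1$. In that event, if $q>q_\theta$, we increase $w$ slightly. If $q=q_\theta$, we use $\cX_1\subset\ell^{p_1}(L^{p_1})$. Case 1 then requires only that $\frac1r\le\frac{1-\theta}{r_0}+\frac\theta{p_1}$ when $p_0=p_1$, and this is (C3).

Suppose now that $q<\omega_\theta$. Then $v<r_1$, and $p_0\ne p_1$ by (C2a). If equality holds in $\frac1q\le\frac{1-\theta}{q_0}+\frac\theta v$, then $q_1\ge p_1$ implies $q_0=q_1$ by (C2b), and $q_1\le p_1$ implies $q_0=p_0$ by (C2c). These cannot both occur. So three possibilities remain:
$$\text{(i) }\ \tfrac1q<\tfrac{1-\theta}{q_0}+\tfrac\theta v,\qquad\text{(ii) }\ q=q_0=q_1>p_1,\qquad\text{(iii) }\ q_0=p_0,\ q_1<p_1,\ q=p.$$
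In (i) and (ii) there is $w\ge q_1$ with $w>p_1$ and $\frac1q\le\frac{1-t}{q_0}+\frac tw$ for $t=\theta\pm\eps$. By lemma \ref{LA}, the sequence $(g_j^*(2^k))_j$ has norm $\lesssim2^{-k/p_0}N_0$ in $\ell^{q_0}$ and $\lesssim2^{-k/p_1}N_1$ in $\ell^w$. Thus $c_{j,k}=2^{k/p}g_j^*(2^k)$ satisfies $\|(c_{j,k})_j\|_{\ell^q}\lesssim2^{(t-\theta)\delta k}N_t$. With $\rho=\min(q,r)$, Minkowski's inequality and (\ref{geo}) give
$$\|g\|_\cX\lesssim\|c\|_{\ell^q_j\ell^\rho_k}\le\|c\|_{\ell^\rho_k\ell^q_j}\lesssim N_\theta.$$
In (iii), lemma \ref{LB} gives $\cX_i\subset L^{p_i,\infty}(\Pi)$ for $i=0,1$. By (\ref{weak}), $L^{p,\rho}(\Pi)$ is controlled, and this space embeds in $\cX$ since $\rho\le p=q$.

\paragraph{5) Case $FF\to B$.} Here (C1) reads $q\ge\max(p,q_\theta)$.

Suppose first that $q>q_\theta$ or $q=q_0=q_1$. Choose $v\in(q_\theta,q)$ in the first situation and $v=q$ in the second. Let $\rho=\min(q,r)$. If $p_0=p_1$, then $\rho\ge r_\theta$ by (C2a) and (C4a). So $L^{p,\rho}(\ell^v)$ is controlled by case 2. It embeds in $\cX$ by lemma \ref{LB}, unless $q=q_0=q_1=p>r$, which (C3) excludes.

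From now on $q=q_\theta$ and $q_0\ne q_1$. Then $q<\infty$, and $r_\theta\le q$ by (C2b).

\smallskip
\emph{a) Assume that $q>p$.} If $p_0=p_1$, then $L^{p,r_\theta}(\ell^q)\subset\ell^q(L^{p,r_\theta})\subset\cX$ by lemma \ref{LB} and (C4a). If $p_0\ne p_1$, we exchange the roles of the two indices and consider the functions $h_k(j)=g_j^*(2^k)$ on $\Z$. For $t=\theta\pm\eps$ we have $q_t>p_t$, and $L^{p_t,r_t}(\ell^{q_t})$ is controlled at $t$. So lemma \ref{LA} gives
$$\|h\|_{\bb^{1/p_t,\,q_t}_{r_t}(\Z)}\lesssim N_t,\qquad\|g\|_\cX\approx\|h\|_{\ff^{1/p,\,q}_r(\Z)}.$$
The two spaces on the left have different regularities $1/p_t$ and different integrability exponents $q_t$. Since $q\ge r_\theta$, theorem \ref{T1} on $\Z$, with parameter $1/2$, gives $\|g\|_\cX\lesssim(N_{\theta-\eps}N_{\theta+\eps})^{1/2}=N_\theta$.

\smallskip
\emph{b) Assume that $q=p$.} Then $(*)$ holds. Put
$$U_k=\{G_0>G_0^*(2^k)\}\cup\{G_1>G_1^*(2^k)\},\qquad\Omega_k=U_{k+1}\setminus U_k .$$
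The sets $U_k$ increase and $\mu(U_k)\le2^{k+1}$. At least one $p_i$ is finite, and for it $G_i^*(2^k)\to0$ as $k\to\infty$. Hence the disjoint sets $\Omega_k$ cover $\{G\ne0\}$ up to a null set. The functions $h_k=g\one_{\Z\times\Omega_k}$ on $\Pi$ satisfy $\|h_k\|_{L^{q_i}(\Pi)}\lesssim2^{k/q_i}G_i^*(2^k)$. With $\tau_i=1/p_i-1/q_i$, we get for all $\rho>0$
$$\|h\|_{\bb^{\tau_i,\,q_i}_{r_i}(\Pi)}\lesssim N_i,\qquad\|g\|_{L^{p,\rho}(\Pi)}=\|h\|_{\ff^{0,(p,\rho)}_\infty(\Pi)},\qquad(1-\theta)\tau_0+\theta\tau_1=0.$$
\begin{itemize}
\item If $(q_0,q_1)\ne(p_0,p_1)$, then $\tau_0\ne\tau_1$. Theorem \ref{T1} on $\Pi$ shows that $L^{p,r_\theta}(\Pi)$ is controlled. This space embeds in $\cX$, because $r_\theta\le p$, and $r_\theta\le r$ by (C4b).
\item If $(q_0,q_1)=(p_0,p_1)$ and $r_\theta<p$, we apply case 3 to $h$ on $\Pi$. Both inequalities of (C1) are strict there and the integrability exponents differ, so $L^{p,\rho}(\Pi)$ is controlled for every $\rho$. We take $\rho=\min(p,r)$.
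\item If $(q_0,q_1)=(p_0,p_1)$ and $r_\theta=p$, (C4c) leaves two possibilities. Either $r\ge p$, and $L^p(\ell^p)\subset\cX$ is controlled by H\"older's inequality. Or $(r_0,r_1)=(p_0,p_1)$, so that $\cX_i=\ell^{p_i}(L^{p_i})$ and case 1 applies.
\end{itemize}

\paragraph{6) Case $BF\to F$.} Here (C1) reads $q\ge q_\theta$ and $q_0\le p_0$. Let $\rho=\max(q_0,r_0)$. By lemma \ref{LB},
\begin{equation}\label{BF}
\cX_0\subset L^{p_0,\rho}(\ell^v)\quad\text{for all } v>q_0,\ \text{ and for } v=q_0 \text{ unless } q_0=p_0<r_0 .
\end{equation}

Suppose first that $q>q_\theta$ or $q=q_0=q_1$. In the first situation take $v>q_0$ so close to $q_0$ that $\frac1q<\frac{1-\theta}v+\frac\theta{q_1}$ (take $v=\infty$ if $q_0=\infty$). In the second take $v=q_0$; the exception in (\ref{BF}) is then excluded by (C3). Case 2 now requires only that $\frac1r\le\frac{1-\theta}\rho+\frac\theta{r_1}$ when $p_0=p_1$, and this follows from (C2a) and (C4a).

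From now on $q=q_\theta$ and $q_0\ne q_1$, so $r\ge\omega_\theta$ by (C2b). If $r_0\le q_0$, we conclude by (\ref{BF}) with $v=q_0$ and H\"older's inequality. The same argument works if $q_0<p_0=p_1$, using also (C4a). Two subcases are left, and $q_0<r_0$ in both.

\smallskip
\emph{a) Assume that $q_0<p_0$ and $p_0\ne p_1$.} The norms are invariant under a renumbering of the $g_j$. So we may suppose that $j\ge1$ and that $y_j=\|g_j\|_{L^{p_0,\infty}}$ is nonincreasing. For $l\ge0$ and $k\in\Z$ put
$$g^{l}=(g_j)_{2^l\le j<2^{l+1}},\qquad H_l=\|g^l\|_{\ell^q},\qquad a_l=2^{l/q_0}y_{2^l},\qquad b_k=2^{k/p_1}G_1^*(2^k).$$
Then $\|a\|_{\ell^{q_0}}\lesssim N_0$ and $\|b\|_{\ell^{r_1}}\lesssim N_1$. For $t=\theta\pm\eps$ define $v$ by $\frac1q=\frac{1-t}v+\frac t{q_1}$. It is close to $q_0$, so $0<v<p_0$, and lemma \ref{LB} gives
$$\|g^l\|_{L^{p_0,\infty}(\ell^v)}\lesssim2^{l(1/v-1/q_0)}a_l .$$
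We have $H_l\le\|g^l\|_{\ell^v}^{1-t}G_1^t$ pointwise, and $(1-t)(\frac1v-\frac1{q_0})=(t-\theta)(\frac1{q_0}-\frac1{q_1})$. Therefore
$$2^{k/p}H_l^*(2^{k+1})\lesssim2^{(t-\theta)((1/q_0-1/q_1)l+\delta k)}a_l^{1-t}b_k^t .$$
By lemma \ref{LX} and part 3) of lemma \ref{LA}, $\|H\|_{L^{p,\omega_\theta}(\ell^w)}\lesssim N_\theta$ for $w<\min(p,q)$. This suffices, since $\|g\|_\cX=\|H\|_{L^{p,r}(\ell^q)}$ and $r\ge\omega_\theta$.

\smallskip
\emph{b) Assume that $q_0=p_0<r_0$.} Then $(*)$ holds, and $\cX_0\subset L^{p_0,r_0}(\Pi)$ by lemma \ref{LB}. We may suppose that $\mu$ is non-atomic and infinite (pass to $Y\times\R$ and $g_j\otimes\one_{[0,1]}$), and that $G$ is a simple function (by monotone convergence). Choose increasing sets $U_k$ with $\mu(U_k)=2^k$ and $G\ge G^*(2^k)$ on $U_k$. The sets
$$\Omega_k=(U_k\setminus U_{k-1})\cap\{G_1\le G_1^*(2^{k-2})\}$$
are disjoint and $2^{k-2}\le\mu(\Omega_k)\le2^{k-1}$. For $h_k=g\one_{\Z\times\Omega_k}$ we thus have
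$$\|h_k\|_{L^q(\Pi)}\gtrsim2^{k/q}G^*(2^k),\qquad\|h_k\|_{L^{q_1}(\Pi)}\lesssim2^{k/q_1}G_1^*(2^{k-2}).$$
Let $\tau=1/p_1-1/q_1$, so that $1/p-1/q=\theta\tau$. As the $h_k$ have disjoint supports,
$$\|h\|_{\ff^{0,(p_0,r_0)}_{p_0}(\Pi)}\lesssim N_0,\qquad\|h\|_{\bb^{\tau,\,q_1}_{r_1}(\Pi)}\lesssim N_1,\qquad\|g\|_\cX\lesssim\|h\|_{\bb^{\theta\tau,\,q}_r(\Pi)} .$$
The integrability exponents $p_0=q_0$ and $q_1$ of the first two spaces differ.
\begin{itemize}
\item If $\tau\ne0$, then $r\ge r_\theta$ by (C4b), and theorem \ref{T1} on $\Pi$ applies.
\item If $\tau=0$ and $r>\omega_\theta$, then $\frac1r<\frac{1-\theta}{p_0}+\frac\theta{r_1}$. Both inequalities of (C1) are strict for the new triple, and case 4 on $\Pi$ applies.
\item If $\tau=0$ and $r=\omega_\theta$, then $r<r_\theta$ because $q_0<r_0$. So (C4c) forces $r_1=p_1$, whence $r=p=q$. Thus $\cX_1=\ell^{p_1}(L^{p_1})$ and $\cX=\ell^p(L^p)$, and case 1 applies.\fin
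\end{itemize}

\pf{Proof of theorem \ref{T4}, sufficiency.} We now work with the function spaces and put $N_i=\|f\|_{X_i}$. The argument for a) is the same with or without dots. We first recover the Sobolev embeddings of Jawerth--Franke type (see \cite{ST}): for two spaces $X$ and $X'$ of any types,
\begin{equation}\label{JF}
p<p',\quad d=d',\quad\omega\le\omega'\qquad\Longrightarrow\qquad X\subset X'.
\end{equation}
If $p'<\infty$, this follows from (\ref{Sob}) and from theorem \ref{T1} applied to the couple $X$, $\dot B^{d,\infty}_\omega$. If $p'=\infty$ and $X'$ is not a Carleson space, it is (\ref{Sob}). If $X'$ is a Carleson space, we first embed $X$ in $\dot B^{d+n/v,v}_\infty$ with $\max(p,q')<v<\infty$. By H\"older's inequality, the mean of $|2^{jd}\Delta_jf|^{q'}$ over $P$ is then $\lesssim(2^{-jn}/|P|)^{q'/v}\|f\|_X^{q'}$, and we sum over $2^{-j}\le\ell(P)$.

Next, by (\ref{sand}), (\ref{Sob}) and H\"older's inequality,
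\begin{equation}\label{blocks}
2^{js_\theta}\|\Delta_jf\|_{L^{p_\theta,r_\theta}}\lesssim N_\theta,\qquad2^{jd_t}\|\Delta_jf\|_\infty\lesssim N_t\quad(0<t<1).
\end{equation}

Assume a) with $d_0\ne d_1$. By (\ref{blocks}) and (\ref{geo}), the norms of $f$ in $\dot B^{s_\theta,(p_\theta,\infty)}_\infty$ and in $\dot B^{d,\infty}_v$ are $\lesssim N_\theta$, for every $v>0$. Take $v$ small. If $p=\infty$, the second space embeds in $X$. If $p<\infty$, we apply theorem \ref{T1} to these two spaces, with the parameter $t$ given by $1/p=(1-t)/p_\theta$. Its condition is $\omega\ge v/t$, which holds for small $v$.

Assume a) with $d_0=d_1$, and choose $1<a<p/p_\theta$. By (\ref{JF}), or by (\ref{Sob}) if $p_i=\infty$, we have $X_i\subset\dot B^{d+n/(ap_i),\,ap_i}_{\omega_i}$. H\"older's inequality bounds by $N_\theta$ the norm of $f$ in $\dot B^{d+n/(ap_\theta),\,ap_\theta}_{\omega_\theta}$, and this space embeds in $X$ by (\ref{JF}).

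Assume b), in the inhomogeneous case. We claim that $2^{js}\|\Delta_jf\|_{L^{p,r}}\lesssim2^{-j(d_\theta-d)}N_\theta$. If $p=p_0=p_1$ or $p=\infty$, this is contained in (\ref{blocks}). If $p=p_\theta$ and $p_0\ne p_1$, it follows from (\ref{weak}) and (\ref{sand}). If $p_\theta<p<\infty$, it follows from (\ref{weak}) applied to the two bounds (\ref{blocks}) with $t=\theta$. Only indices $j\ge0$ occur, so the norm of $f$ in $B^{s,(p,r)}_v$ is $\lesssim N_\theta$ for every $v>0$. We conclude by (\ref{sand}).\fin

\section{Sharpness of the conditions}\label{S4}

For theorems \ref{T1}--\ref{T3}, proposition \ref{PT} allows us to test (\ref{model}) on step sequences. We repeatedly use the following remark. If for each $L\geq1$ there is a sequence whose norms in $\cX,\cX_0,\cX_1$ are comparable to $L^{1/e},L^{1/e_0},L^{1/e_1}$, then (\ref{model}) implies $e\ge e_\theta$. As before, $\delta=1/p_0-1/p_1$.

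\pf{Proof of theorem \ref{T1}, necessity.} We use the sequence form of the chirps of \cite{BC,CL}. Let $\gamma=-(s_0-s_1)/\delta\ne0$, so that $s+\gamma/p=s_i+\gamma/p_i$ for $i=0,1$. Take disjoint cubes with $|Q_j|=2^{\gamma j}$, and let $g_j=2^{-j(s+\gamma/p)}\one_{Q_j}$ for $1\le j\le L$. By (\ref{lac}), the three norms are comparable to $L^{1/\omega},L^{1/\omega_0},L^{1/\omega_1}$, whatever the types. Hence $\omega\ge\omega_\theta$.\fin

\pf{Proof of theorem \ref{T2}, necessity.} If $p=\infty$, b) holds, so let $p<\infty$. Take disjoint cubes with $|Q_k|=2^k$. For a finite set $I\subset\Z$ put $u_I=\sum_{k\in I}2^{-k/p}\one_{Q_k}$. By (\ref{lac}),
\begin{equation}\label{uI}
\|u_I\|_{L^{p,\rho}}\approx(\#I)^{1/\rho}\qquad\text{for each }\rho>0.
\end{equation}
Sequences with the single nonzero term $g_1=u_I$ show that $r\ge r_\theta$. It remains to prove that $\omega\ge\omega_\theta$ when $r=r_\theta$ and $r_0\ne r_1$. Let $\gamma=-(s_0-s_1)/(1/r_0-1/r_1)$, so that $s+\gamma/r=s_i+\gamma/r_i$. Let $j$ run over $L$ integers with $\gamma j>0$. Choose disjoint sets $I_j$ with $\#I_j=\lceil2^{\gamma j}\rceil$, and put $g_j=2^{-j(s+\gamma/r)}u_{I_j}$. By (\ref{uI}) for type $B$ and by (\ref{lac}) for type $F$, the three norms are comparable to $L^{1/\omega},L^{1/\omega_0},L^{1/\omega_1}$.\fin

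\pf{Proof of theorem \ref{T3}, necessity.} We take $s=0$. Condition (C4a) follows from (\ref{uI}) as above. A \emph{rectangle} is a subset $J\times Q$ of $\Pi=\Z\times\R^n$, with $J$ finite and $Q$ a cube. Rectangles are \emph{separated} if their index sets are pairwise disjoint and so are their cubes.

\paragraph{1) Condition (C1).} Let $T(M,K,V)$ be the indicator of a union of $K$ separated rectangles with $\#J=M$ and $|Q|=V/K$. For both types,
\begin{equation}\label{tile}
\|T(M,K,V)\|_\cX\approx V^{1/p}M^{1/q}K^{1/\kappa-1/p},
\end{equation}
and similarly in $\cX_0$ and $\cX_1$. Letting $M\to\infty$ or $K\to\infty$, we get (C1).

\paragraph{2) Condition (C2).} Let $g=\sum_{l=1}^La_lT(M_l,K_l,2^{\gamma l})$, where $\gamma\ne0$ and all the rectangles are separated. The norm of $g$ in $\cX$ is comparable to the $\ell^\omega$ norm of the sequence of the norms of its $L$ terms. This is clear for type $B$, and it is (\ref{lac}) for type $F$. In the three cases of (C2) we choose respectively
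\begin{itemize}
\item[a)] $M_l=K_l=1$ and $\gamma=1$,
\item[b)] $M_l=2^l$, $K_l=1$ and $\gamma=-\frac1\delta\big(\frac1{q_0}-\frac1{q_1}\big)$,
\item[c)] $M_l=1$, $K_l=2^l$ and $\gamma=-\frac1\delta\big((\frac1{\kappa_0}-\frac1{p_0})-(\frac1{\kappa_1}-\frac1{p_1})\big)$.
\end{itemize}
In b) and c) we may assume that $\delta\ne0$, by a). With these choices the right-hand side of (\ref{tile}) takes the same value for the three spaces, and we let $a_l$ be its inverse. The three norms of $g$ are then comparable to $L^{1/\omega},L^{1/\omega_0},L^{1/\omega_1}$, so $\omega\ge\omega_\theta$.

\paragraph{3) Condition (C3).} We first symmetrize. Let $\cX^\flat=L^{p,r}(\Pi)$ if $\cX$ is of type $B$, and $\cX^\flat=\cX$ if it is of type $F$. Given a step sequence $(g_1,\dots,g_K)$, put
$$\tilde g_j(x)=\sum_{m=1}^Kg_{j+m}\big(K^{1/n}(x-x_m)\big),\qquad1\le j\le K,$$
where the indices are taken modulo $K$ and the points $x_m$ are far apart. The functions $\|\tilde g\|_{\ell^q}$ and $\|g\|_{\ell^q}$ are equimeasurable. The distribution function of each $\tilde g_j$ is $1/K$ times that of $g$ on $\Pi$. So $\|\tilde g\|_\cX=K^{1/\kappa-1/p}\|g\|_{\cX^\flat}$ for both types. If $\kappa=\kappa_\theta$, the powers of $K$ cancel in (\ref{model}), and we obtain for all step sequences
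\begin{equation}\label{flat}
\|g\|_{\cX^\flat}\lesssim\|g\|_{\cX_0^\flat}^{1-\theta}\|g\|_{\cX_1^\flat}^\theta .
\end{equation}
Now let $\lambda=\lambda_0=\lambda_1$. If $\lambda=\infty$, all the indices $\iota$ are infinite. Otherwise take $g_j=j^{-1/\lambda}\one_{[0,1]^n}$ for $1\le j\le2^L$. Its norm in $\cX^\flat$ is comparable to $\|(j^{-1/\lambda})_{j\le2^L}\|_{\ell^{\lambda,\iota}}\approx L^{1/\iota}$, and similarly in $\cX_i^\flat$. Hence $\iota\ge\iota_\theta$.

\paragraph{4) Conditions (C4b) and (C4c).} Assume $(*)$, so that (\ref{flat}) holds. By (C4a) we may assume that $\delta\ne0$. Since $\kappa=\kappa_\theta$, the only space of type $B$ has its exponents $p$ and $q$ equal.

Suppose that $(q_0,q_1)\ne(p_0,p_1)$. The affine function $t\mapsto1/p_t-1/q_t$ vanishes at $0$, $1$ or $\theta$, and it is not identically zero. So $1/q_0-1/q_1\ne\delta$. Take the sequence $g$ of step 2b), for which therefore $\gamma\ne-1$. Its $l$-th rectangle has measure $2^{(1+\gamma)l}$ in $\Pi$. By (\ref{lac}) on $\Pi$, the norm $\cX^\flat$ or $\cX_i^\flat$ attached to the space of type $B$ is comparable to $L^{1/r}$ or $L^{1/r_i}$ accordingly. The same is true for the two spaces of type $F$, by step 2. Hence (\ref{flat}) gives $r\ge r_\theta$.

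For (C4c) we may now assume that $q_i=p_i$, and so $q=p$. Put $\chi_i=1/\omega_i-1/p_i$ and $\chi=1/\omega-1/p=(1-\theta)\chi_0+\theta\chi_1$. Among these three numbers, the one attached to the space of type $B$ vanishes, while $(\chi_0,\chi_1)\ne(0,0)$. Thus $\gamma=-(\chi_0-\chi_1)/\delta$ is nonzero, and
$$a_l=2^{-l(\chi+\gamma/p)}=2^{-l(\chi_i+\gamma/p_i)},\qquad i=0,1.$$
For each $1\le l\le L$ take $2^l$ rectangles with $2^{(\gamma-1)l}\le\#J\,|Q|\le2^{(\gamma-1)l+1}$. We arrange that all the rectangles are separated and that the measures of all their cubes are distinct powers of $2$. This is possible by choosing the cubes small and then adjusting $\#J$. Let $g=a_l$ on the rectangles of the $l$-th family, and $g=0$ elsewhere.

We compute the norm in $\cX^\flat$; the computation in $\cX_i^\flat$ is identical. For type $F$, (\ref{lac}) shows that it is comparable to the $\ell^r$ norm of the numbers $a_l(\#J\,|Q|)^{1/p}$. The $l$-th family contributes $a_l2^{(\gamma-1)l/p}2^{l/r}=1$, up to a constant. For type $B$ we have $\chi=0$, and the $l$-th family has total measure $\approx2^{\gamma l}$. We apply (\ref{lac}) on $\Pi$, with $a_l2^{\gamma l/p}=1$. In both cases the norm is comparable to $L^{1/r}$. By (\ref{flat}), $r\ge r_\theta$.\fin

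\pf{Proof of theorem \ref{T4}, necessity.} Apply (\ref{GN}) to the functions (\ref{fR}) with the single nonzero term $g_1$. As $R\to\infty$ we get $R^{n/p}\lesssim R^{n/p_\theta}$, so $p\ge p_\theta$. If $p=p_0=p_1$, the proof of proposition \ref{PT} for this single term gives $\|u\|_{L^{p,r}}\lesssim\|u\|_{L^{p,r_0}}^{1-\theta}\|u\|_{L^{p,r_1}}^\theta$ for step functions $u$. Then $r\ge r_\theta$ by (\ref{uI}).

Next let $\zeta\in\mathcal S$ be nonzero, with spectrum in $\{3/4\le|\xi|\le5/4\}$. By (\ref{JF}) and (\ref{Sob}), $\dot B^{d+n/v,v}_\omega\subset X\subset\dot B^{d,\infty}_\omega$ for $v<p$. Computing the two extreme norms, we find for finite sums, with $j\ge1$ in the inhomogeneous case,
$$\Big\|\sum_ja_j\zeta(2^j\cdot)\Big\|_X\approx\big\|(2^{jd}a_j)_j\big\|_{\ell^\omega},$$
and similarly in $X_0$ and $X_1$. Single terms give $d=d_\theta$ in the homogeneous case and $d\le d_\theta$ in the inhomogeneous case. If $d=d_\theta$, then $p>p_\theta$, because $(s,p)\ne(s_\theta,p_\theta)$. If moreover $d_0=d_1$, the choice $a_j=2^{-jd}$ for $1\le j\le L$ gives $\omega\ge\omega_\theta$.\fin

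\end{document}
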